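# Counting up to Towers in Data Words Using Key Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the satisfiability of two-variable first-order logic with successor and data equality over finite data words, in the presence of key constraints. A key constraint forbids a tuple of data values from occurring twice in windows of a given shape. Niewerth and Schwentick proved this problem decidable in 2011, but its complexity remained unknown. We prove that it is Tower-complete, and hence not elementary. The lower bound holds for a fixed set of binary keys.

The lower bound uses windows that overlap along the word. The keys of XML specifications range over the attributes of a single element, and for them we obtain an elementary algorithm: consistency of a DTD with arbitrary multi-attribute keys and unary foreign keys is in 2NExpTime.

## 1. Introduction

A data word is a word whose positions carry a label from a finite set and a value from an infinite domain. Data words, and their analogue on trees, model logs and documents containing identifiers that are only compared for equality.

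One of the few decidable logics for these structures is first-order logic with two variables [BDMSS11, BMSS09]. When it has the successor relation but not the order on positions, it is denoted FO²(∼,+1), and its satisfiability problem is elementary [BMSS09, DLT10, NS11]. It expresses regular schemas, unary keys and unary inclusion constraints. It cannot express a *composite* key, such as "no room is booked twice for the same day", although composite keys are among the most common integrity constraints.

Niewerth and Schwentick [NS11] added such keys to FO²(∼,+1) on data words and proved that satisfiability remains decidable. They gave a 2NExpTime bound for the logic without keys, but no elementary bound with keys. As far as we know, the complexity has been open since then. The best lower bound was the NExpTime-hardness that holds already without data [EVW02].

### Contributions

We show that the problem is Tower-complete.

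Our first contribution is the lower bound. Keys only assert that tuples are different. We show that they can also test *equality* of distant positions, provided that the values come from a set of size $N$ and that multiplication by $N-1$ is available. Such tests let us simulate a counter program for about $N$ steps. This is enough to multiply by $2^N-1$, and the construction can then be repeated.

Our second contribution is a matching upper bound, with a proof that does not rely on the decidability result of [NS11]. We show that a satisfiable instance has a certificate naming a tower-bounded number of data values and describing all the others by counting.

Our third contribution concerns XML. We show that consistency of a DTD with multi-attribute keys and unary foreign keys is in 2NExpTime, however the keys of an element type share attributes.

### Related works

Consistency of DTDs with keys and foreign keys is undecidable in general and NP-complete for unary constraints [FL02]. For multi-attribute keys and unary foreign keys, Arenas, Fan and Libkin [AFL08] treat the case where each element type has one key, or pairwise disjoint keys. They relate it to prequadratic Diophantine systems, and it has recently been shown NExpTime-complete [Pre26]. These upper bounds do not cover keys that share attributes. For such keys, decidability can be derived from [NS11] and Parikh's theorem. The elementary bound is the new part.

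Several of our tools are known. Cutting a word into zones, counting classes up to a threshold, treating rare values explicitly and redistributing frequent ones come from [BMSS09, DLT10, NS11]. Overlapping symbolic windows are combined with counts of values of each type in work on logics of repeating values [DDG12, FMP20]. Forcing many inequalities to be tight by one equation, and iterating an amplifier, follow the pattern of the Tower lower bound for Petri nets [CLLLM21]. We use the Steinitz lemma as in [EW20], and our exchange argument is of the kind used to construct graphs of large girth [ErS63].

### Organization

Section 2 recalls the logic and some facts on counting. Section 3 defines key constraints. We prove the lower bound in Section 4 and the upper bound in Section 5. Section 6 treats XML specifications, and Section 7 lists remaining questions.

## 2. Preliminaries

We write $[a,b]$ for $\{a,\dots,b\}$. To *cut* a number $m$ is to replace it by $\min(m,4)$. Vectors are cut coordinatewise. The norm of a vector is the maximum norm.

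### Two-variable logic

A *data word* is a finite nonempty sequence of positions. Each position carries a *label*, which is a set of propositions, and a *value* from an infinite set. A *class* is the set of all positions carrying a given value of the word. A *zone* is a maximal interval of positions with equal values.

FO²(∼,+1) is first-order logic with the two variables $x,y$ and the atoms $p(x)$, $x=y$, $x+1=y$ and $x\sim y$. The last atom says that $x$ and $y$ carry the same value. Using fresh propositions for states, a sentence can require the label sequence to be accepted by a given finite automaton.

### Counter machines

Let $N_0=2$ and $N_{i+1}=2^{N_i}$. The class Tower consists of the problems decidable in time $N_{e(n)}$ for some elementary function $e$. Hardness is under elementary reductions [Sch16].

A *counter machine* has finitely many states and counters, and the counters are initially zero. Each transition increments a counter, decrements a positive counter, or tests a counter for zero. Given a machine and $n$ in unary, it is Tower-hard to decide whether the halting state is reached in fewer than $N_n$ steps. This is stated in [Sch16] with a bound on the counters, which also bounds the length of a shortest halting run.

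### Sums of vectors

We use three published results.

- The letter-count vectors of a context-free language are defined by an existential Presburger formula computable in polynomial time from a grammar [VSS05]. Satisfiability of such formulas is in NP.
- A nonnegative integer combination of 0/1 vectors of dimension $h$ is also such a combination of at most $2h\log_2(4h)$ of them [ES06].
- Vectors in $\mathbb R^h$ of norm at most $A$ and with sum zero can be ordered so that all prefix sums have norm at most $hA$ (the Steinitz lemma [GS80]).

**Lemma 2.1.** *Suppose that the members of a finite family of vectors in $\mathbb Z^h$, and also their sum, have norm at most $A$. Then one can delete at most $(2hA+1)^h$ members so that the rest sum to zero.*

*Proof.* Add the negative of the sum as an extra member and apply the Steinitz lemma. This gives a closed walk in $[-hA,hA]^h$. Decompose it into simple cycles and delete the cycle containing the extra member. ∎

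## 3. Key constraints

A *key* is a tuple $\kappa=(P_0,\dots,P_{k-1};J)$, where the $P_j$ are sets of propositions and $\emptyset\ne J\subseteq[0,k-1]$. Its *length* is $k$ and its *arity* is $|J|$. It *matches* at position $i$ if, for every $j<k$, position $i+j$ exists and its label contains $P_j$. The positions $i+j$ with $j\in J$ are the *fields* of the match. A data word *satisfies* $\kappa$ if distinct matches have distinct tuples of values in their fields.

The *satisfiability problem with keys* asks, given a sentence $\varphi$ of FO²(∼,+1) and a finite set $\mathcal K$ of keys, whether some data word satisfies $\varphi$ and all keys in $\mathcal K$.

As an example, let a booking consist of three consecutive positions labelled room, day and guest. One key says that (room, day) pairs do not repeat, and another says the same of (day, guest) pairs. A sentence can say that all booked rooms and days occur in a catalogue. If the catalogue has $a$ rooms and $b$ days and there are $ab$ bookings, then every room is booked on every day. So a key together with a count can force tuples to be present. The next section exploits this effect.

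## 4. Tower-hardness of FO²(∼,+1) with keys

**Theorem 4.1.** *The satisfiability problem with keys is Tower-hard, even for a fixed set of binary keys.*

The idea is as follows. Let $C$ be a set of $N$ values. Suppose that, in each of several keys, a value $y$ is already paired with the same $N-1$ members of $C$. Any further pair $(c,y)$ with $c\in C$ must then use the one remaining member. So $y$ forces several positions to carry the same value. We cannot say that each $y$ has $N-1$ such partners. However, the keys will allow at most $N-1$, so it suffices to prescribe the total.

### 4.1. The instance

Fix a counter machine $\mathcal M$ and $n\ge1$.

**Keys.** For $s\in\{1,2\}$ and $o\in[1,11]$ we have a proposition $a_{s,o}$ and the key $(\emptyset,\dots,\emptyset,\{a_{s,o}\};\{0,o\})$ of length $o+1$. A position $q$ carrying $a_{s,o}$ is said to *read* position $q-o$ *on side $s$*. It contributes to this key the pair consisting of the value read and its own value. These are the only keys.

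The word is made of rows, runs and a few isolated positions. Each row and each run has a *level* in $[0,n]$.

**Rows.** A *row* consists of 13 positions with values $c,y,\dots,y,z$. The sentence requires the eleven middle values to be equal. The $o$-th middle position carries $a_{1,o}$ and $a_{2,o}$. Thus a row contributes the pair $(c,y)$ exactly once to every key.

**Runs.** A *block* consists of nine positions. A *segment* is a nonempty sequence of blocks, and its first block is its *head*. A *run* is a sequence of at least two segments. The positions of a block read as shown below, and read nothing otherwise.

| Position | When | What it reads |
|---|---|---|
| 3 | in a non-head block | side 1: own position 1 ($o=2$); side 2: position 1 of the previous block ($o=11$) |
| 3 | in a head other than the first of the run | side 1: own position 1 ($o=2$); side 2: position 2 of the previous block ($o=10$) |
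| 4 | in a non-head block | side 1: own position 2 ($o=2$); side 2: position 2 of the previous block ($o=11$) |
| 5 | if labelled as an *input* | side 2: own position 1 ($o=4$) |
| 6, 7 | if labelled as an *output* | side 1: own position 2 ($o=4$, resp. $o=5$) |

A position of a block that reads something is a *port*. It is a *source* if it reads on side 1. Every input and output is labelled with a counter. The first segment of a run has no inputs, and the last has no outputs. A run is *balanced* if, for every counter and every two consecutive segments, the number of outputs in the earlier segment equals the number of inputs in the later one.

For each $i<n$ there are two *doubling runs* $U_i$ and $U_i'$ of level $i$, with one counter each. Every block outside the first segment has an input, and every block outside the last segment has two outputs. The first segment of $U_i$ has exactly one block.

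There is one run $H$ of level $n$, with the counters of $\mathcal M$. We add to $\mathcal M$ an idle loop on the halting state. The heads of all segments but the last spell a path of transitions from the initial state to the halting state.

- An incrementing head has one output, and a decrementing head has one input, for the counter concerned. Other heads have neither.
- Outside the last segment, every non-head block has one input and one output, both for the same counter. This counter must not be tested for zero by the head.
- In the last segment, every non-head block has one input.

In a balanced $H$, the inputs of a segment give the counter values before its transition, and the outputs give the values after it. Hence a balanced $H$ with $N_n$ segments exists iff $\mathcal M$ halts in fewer than $N_n$ steps.

**The sentence.** The word consists of these runs, any number of rows of each level, two isolated positions marked $\mathsf C_0$, and one isolated position marked $\mathsf C_i$ for each $i\in[1,n]$, in some fixed order. Position 8 of every block of $U_i$ is also marked $\mathsf C_{i+1}$. An automaton of polynomial size checks this pattern of labels.

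For sets of positions $\alpha,\beta$ given by propositions, write $\alpha\cong\beta$ if no value repeats within $\alpha$, no value repeats within $\beta$, and both carry the same set of values. This is expressible with two variables. The sentence imposes the following for all levels $i$.

- **(L1)** The positions marked $\mathsf C_i$ have distinct values, which form a set $C_i$. Position 1 of each row of level $i$, and positions 1 and 2 of each block of level $i$, have values in $C_i$.
- **(L2)** The sources of level $i$ have distinct values, which form a set $Y_i$. The middle value of each row of level $i$ is in $Y_i$.
- **(L3)** For each run of level $i$: first positions of its heads $\cong$ positions marked $\mathsf C_i$.
- **(L4)** For each run and each counter: inputs $\cong$ outputs.
- **(L5)** Last positions of rows of level 0 $\cong$ sources of level 0.
- **(L6)** If $i<n$: positions 8 of the blocks of $U_i'$ $\cong$ last positions of rows of level $i+1$. Also, positions 9 of the blocks in the first segment of $U_i'$ $\cong$ sources of level $i+1$.

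### 4.2. Testing equality by counting

Consider a data word satisfying the sentence and the keys. Call level $i$ *tight* if $|C_i|=N_i$ and there are exactly $(N_i-1)|Y_i|$ rows of level $i$.

**Lemma 4.2** (tight levels). *If level $i$ is tight, then every run of level $i$ is balanced and has $N_i$ segments.*

*Proof.* For $y\in Y_i$, let $E_y\subseteq C_i$ be the set of first values of the rows of level $i$ with middle value $y$. By the keys, there are exactly $|E_y|$ such rows.

A port of level $i$ with value $y$ only reads values in $C_i\setminus E_y$, since rows contribute to every key. There is at least one such port, namely the source with value $y$. So $|E_y|\le N_i-1$, and tightness gives equality for every $y$. By (L2) and (L4), every port of level $i$ has its value in $Y_i$. Therefore all readings made by ports of level $i$ with the same value return the same member of $C_i$.

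Apply this to positions 3 and 4 of the blocks of a run. All blocks of its $j$-th segment have the same pair $(u_j,v_j)$ in positions 1 and 2, and $v_j=u_{j+1}$ if the segment is not the last. By (L3), the $u_j$ enumerate $C_i$ without repetition, so there are $N_i$ segments.

Outputs in segment $j$ read $u_{j+1}$, and inputs in segment $j$ read $u_j$. The bijection given by (L4) preserves the value of a port, and so preserves the value read. Hence it maps the outputs of segment $j$ onto the inputs of segment $j+1$. ∎

**Lemma 4.3.** *Every level is tight.*

*Proof.* Level 0 is tight by (L1) and (L5). Suppose that level $i<n$ is tight. By Lemma 4.2, each doubling run of level $i$ has $N_i$ segments, each twice as long as the previous one. If its first segment has $m$ blocks, it has $(2^{N_i}-1)m=(N_{i+1}-1)m$ blocks in all.

For $U_i$ we have $m=1$. Counting the isolated position too, we get $|C_{i+1}|=N_{i+1}$. For $U_i'$, (L6) gives $m=|Y_{i+1}|$, and says that the number of rows of level $i+1$ is the number of blocks. So level $i+1$ is tight. ∎

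*Proof of Theorem 4.1.* If the instance is satisfiable, then $H$ is balanced with $N_n$ segments by Lemmas 4.2 and 4.3. So $\mathcal M$ halts in fewer than $N_n$ steps.

Conversely, suppose that it does. We choose the labels of the runs from level $n$ downwards. Take a balanced $H$ with $N_n$ segments. For $i=n-1,\dots,0$, take balanced $U_i$ and $U_i'$ with $N_i$ segments, where the first segment of $U_i'$ has one block per source of level $i+1$. There is at least one such source, because runs have at least two segments.

Now we choose values. There are $N_i$ positions marked $\mathsf C_i$. Give them distinct values $c_1,\dots,c_{N_i}$. In segment $j$ of a run of level $i$, put $(c_j,c_{j+1})$ in positions 1 and 2 of each block, where $c_{N_i+1}=c_1$. Give every source a fresh value. For each counter, copy the values of the outputs of each segment bijectively to the inputs of the next.

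For a source value $y$ of level $i$, all ports with value $y$ read one value $c(y)$, and at most one of them reads on each side. Add one row of level $i$ with pair $(c,y)$ for each $c\in C_i\setminus\{c(y)\}$. Then all keys and (L1)–(L4) hold.

In (L5) and (L6), the two sides of each constraint have equal sizes. The last positions of rows and positions 8 and 9 of the blocks of $U_i'$ are still unassigned. Each occurs in at most one of these constraints, and none is a field of a match. So we can fill them to satisfy (L5) and (L6). The remaining positions get arbitrary values. ∎

## 5. FO²(∼,+1) with keys is in Tower

**Theorem 5.1.** *The satisfiability problem with keys is in Tower.*

We first contract zones and replace the sentence by a condition on counts. We then treat the values of scarce types as constants. A tuple with at most one non-constant zone constrains a single class, and can be handled by counting. The other tuples can be separated by inserting many new classes and exchanging values, except for a bounded number of tuples that are checked explicitly.

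### 5.1. Removing the formula

A *slot system* consists of the following.

- A finite alphabet $B$, with sets of allowed first letters, last letters and consecutive pairs.
- An integer $r\ge1$ and, for each $b\in B$, a finite set $\mathrm{ent}(b)$ of pairs $(\kappa,\bar o)$. Here $\kappa$ is a name and $\bar o=(o_1,\dots,o_l)\in[0,r]^l$, where $o_1=0$ and $l$ depends only on $\kappa$.
- A prescribed census, in the sense defined below.

A *slot word* is a nonempty sequence of *slots*, each with a letter and a value, that respects the allowed letters and pairs. If slot $i$ has letter $b$ and $(\kappa,\bar o)\in\mathrm{ent}(b)$, we require all slots $i+o_j$ to exist. We then call $e=(\kappa;\,i+o_1,\dots,i+o_l)$ an *entry anchored at $i$*, and write $e_j$ for its $j$-th slot.

The *sort* of a value of the word is the cut vector of its numbers of slots with each letter. The *census* of the word gives, for each sort, the cut number of values of that sort.

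Let $X$ be a set of slots. Two distinct entries $e,e'$ with the same name *collide on $X$* if, for every $j$, either $e_j=e'_j$, or both slots are in $X$ and have equal values. The word is *correct on $X$* if no entries collide on $X$ and no two adjacent slots of $X$ have equal values. A *model* is a slot word that has the prescribed census and is correct on the set of all its slots.

**Lemma 5.2** (formulas to slot systems). *From $\varphi$ and $\mathcal K$ one can compute in elementary time a list of slot systems, one of which has a model iff $(\varphi,\mathcal K)$ is satisfiable.*

*Proof.* Using fresh propositions, put $\varphi$ in Scott normal form $\forall x\forall y\,\chi\wedge\bigwedge_j\forall x\exists y\,\chi_j$, with $\chi$ and the $\chi_j$ quantifier-free. Let $r\ge1$ bound the lengths of the keys.

The *profile* of a position records which positions within distance $r$ exist, their labels, and which adjacent pairs among them have equal values. Let $\Gamma$ be the set of profiles. A sequence of profiles comes from a data word iff the first has no predecessor, the last has no successor, and consecutive ones agree on their overlap. The *signature* of a class is the cut vector of its numbers of positions with each profile.

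We claim that the truth of $\varphi$ is determined by the cut number of classes of each signature. The truth of $\varphi$ depends only on the sets of atomic types of pairs $(x,y)$ realized by the various positions $x$. For $y$ within distance 1 of $x$, the profile of $x$ gives the type. For the other $y$, we need to know which labels occur inside and outside the class of $x$ once the positions within distance 1 are excluded. At most three positions are excluded inside the class, and at most two outside it. So the profile of $x$, the signature of its class and the cut numbers of classes suffice. This proves the claim, and evaluates $\varphi$ from these numbers in elementary time.

The profile of a position determines whether it is the first field of a match of a key $\kappa$. If it is, the profile also determines the tuple $\bar o$ saying how many zones to the right each field lies. If a pair $(\kappa,\bar o)$ arises twice in a zone, then $\kappa$ is violated.

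Zones can be assumed to have length at most $L=4|\Gamma|(|\Gamma|+1)$. Indeed, mark in a longer zone the first four occurrences of each profile. Some stretch of unmarked positions contains positions $i<j$ with the same profile. Delete $[i,j-1]$. All remaining positions keep their profiles, and the sequence of zone values and the signatures are unchanged. So $\varphi$ and the keys still hold.

Let $B$ consist of the profile sequences of length at most $L$ that describe one zone in which no pair $(\kappa,\bar o)$ arises twice. Let $\mathrm{ent}(b)$ be the set of pairs arising in $b$. Take the allowed letters and pairs from the conditions on profile sequences. Then data words with zones of length at most $L$ satisfying $\mathcal K$ correspond exactly to slot words that are correct on all slots.

The sort of a value determines the signature of its class, so the census determines the truth of $\varphi$. List one system for each census on which the evaluation above returns true. ∎

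### 5.2. Certificates

Fix a slot system $\mathcal S$ and put $R=2r$. Let $C$ be a finite set of values. A slot is *constant* if its value is in $C$, and *variable* otherwise. The *mask* of a slot word replaces all values outside $C$ by $*$. The *view* of slot $i$ is the mask on $[i-R,i+R]$, padded with $\bot$ outside the word. A view is variable if its centre is.

We regard a view as an edge from its prefix of length $2R$ to its suffix of length $2R$. The views of a slot word then form a walk. A *circulation* is a multiset of views in which every vertex has equal in-degree and out-degree.

An entry is *rigid* if it has no variable slot. It is *private* if it has exactly one, possibly in several coordinates, and this slot *owns* it. Otherwise it is *shared*. The *trace* of an entry is its name together with its tuple of masked values. The view of a slot determines the relative positions and traces of all entries containing that slot.

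A multiset of variable views is *clean* if the private entries that they own, counted with multiplicity, have distinct traces. A slot word is clean if, for every value outside $C$, the views of its slots form a clean multiset. Every model is clean. A *packet* is a clean multiset whose central letters give a sort with prescribed census 4.

A *certificate* is a triple $(C,D,F)$, where $C\subseteq D$ are finite sets of values and $F$ is a set of views with respect to $C$, satisfying the following two conditions. A *$D$-slot* is a slot with value in $D$.

- **(C1)** Some clean slot word $W$ has the prescribed census, is correct on its $D$-slots, and contains every view of $F$ at least four times. Every slot of $W$ whose view is outside $F$ is a $D$-slot.
- **(C2)** Some circulation has support exactly $F$, and its variable views can be partitioned into packets.

**Lemma 5.3** (checking certificates). *Whether $(C,D,F)$ is a certificate is decidable in time elementary in $|\mathcal S|+|D|$.*

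*Proof.* Cleanliness and the sort of a multiset of views depend only on its cut vector $u$. Given numbers $y_u$, a vector $x$ splits into multisets, $y_u$ of which have cut vector $u$, iff the following holds. The difference $x-\sum_u y_u u$ is nonnegative, and it is positive at a view $\gamma$ only if some $u$ has $y_u>0$ and $u(\gamma)=4$. Hence (C2) is an existential Presburger sentence of elementary size.

For (C1), describe each slot by its view and, if it is a $D$-slot, by its value. An automaton of elementary size checks that such a description is consistent. It also checks all of (C1), except for the census and cleanliness of the values outside $D$. In particular, two entries colliding on the $D$-slots either have a common slot, and so lie in a bounded window, or have only $D$-slots. For the second case the automaton remembers the named tuples over $D$ seen so far.

It remains to split the slots with values outside $D$ into clean multisets which, together with the sorts of the values in $D$, give the census. As above, this is an existential Presburger condition on the letter counts of the description. We conjoin it with the formula of [VSS05] for the automaton. ∎

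### 5.3. Building a model

**Lemma 5.4** (certificates to models). *If $\mathcal S$ has a certificate, then it has a model.*

*Proof.* We insert many copies of the circulation into $W$ and show that this creates no violation among the slots that we intend to leave alone. We then exchange the values of the other slots until all violations disappear.

*Step 1: insertion.* Take $W$ from (C1). A view containing $\bot$ occurs at most once in $W$. So does a view anchoring a rigid entry, because $W$ is correct on its $D$-slots. Hence $F$ contains no view of either kind.

Decompose the circulation of (C2) into cycles, and let $m\ge R$. For each cycle, choose an edge $\gamma$ of it and an occurrence of $\gamma$ in the walk of $W$. Insert $m$ turns of the cycle just before that occurrence. The resulting walk is the sequence of views of a masked word. Old slots keep their views, and every view of the new word occurs in $W$. So the requirements in the definition of a slot word still hold.

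Old slots keep their values, and new constant slots take the values shown in their views. Partition the new variable slots into $m$ copies of the packets of (C2), and give each copy of a packet a fresh value. Call the result $W_m$.

The word $W_m$ is clean. It has the prescribed census, since fresh values have sorts of census 4, and a constant only gains letters that it already had at least four times. Every view of $F$ occurs at least $m$ times. Every value outside $C$ has at most $\Delta$ slots, for some $\Delta$ independent of $m$.

Call a variable slot *loose* if its view is in $F$, and *pinned* otherwise. Pinned slots are old $D$-slots. Let $X$ be the set of constant and pinned slots. A *rearrangement* of $W_m$ permutes values among loose slots with the same view. It preserves the mask, the values on $X$, and the multiset of views of each value. Therefore it preserves the census, cleanliness and the bound $\Delta$.

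*Step 2: the slots of $X$.* We show that every rearrangement has the following properties.

- **(a)** It is correct on $X$.
- **(b)** No shared entry with all its slots in $X$ has the same name and values as a private entry.

Let $v$ be pinned. Since $v$ has the same view as in $W$, a translation $\tau_v$ maps the slots within distance $R$ of $v$ to slots of $W$, and preserves the mask. Old slots separated by an insertion are at distance greater than $R$. So $\tau_v$ maps each pinned slot of its domain to itself. Consequently it maps slots of $X$ to $D$-slots with the same values. It also maps entries to entries, and shared entries to shared entries.

For (a), two adjacent slots of $X$ with equal values are both constant or both pinned. In the first case the equality is visible in a view, and this view occurs in $W$. In the second case $\tau_v$ transfers the pair to $W$. Both cases contradict (C1).

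Now suppose that $e$ and $e'$ collide on $X$. We find a collision on the $D$-slots of $W$ in each of three cases.

- Suppose that $e_j=e'_j$ for some $j$. Both entries lie within distance $r$ of this slot. If they contain no pinned slot, the collision is visible in its view, which occurs in $W$. If they contain a pinned slot $v$, they lie within distance $R$ of $v$, and $\tau_v$ transfers the collision.
- Suppose that they differ in every coordinate and are rigid. Then their anchors are old slots, which have the same views in $W$. So $W$ has two distinct rigid entries with the same trace.
- Otherwise all their slots are in $X$, and $v=e_j$ and $v'=e'_j$ are distinct pinned slots for some $j$. Then $\tau_v(e)$ and $\tau_{v'}(e')$ are distinct and collide in $W$.

For (b), suppose that $e$ is such a shared entry and $e'$ is the private entry. Let $v$ be a pinned slot of $e$, with value $d\in D\setminus C$. The owner of $e'$ has value $d$. The multiset of views of $d$ is the same as in $W$, so $W$ has a private entry with the name and values of $e'$. This entry collides on the $D$-slots with the shared entry $\tau_v(e)$, contradicting (C1).

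*Step 3: exchanging values.* Two distinct variable slots are *close* if their distance is at most $R$. A *short defect* is a pair of close slots with equal values. A *long defect* consists of four distinct variable slots $a_0,a_1,a_2,a_3$ such that:

- $a_0,a_1$ have equal values, and $a_2,a_3$ have equal values;
- $a_1,a_2$ are close, and $a_3,a_0$ are close.

In both kinds of defect, at least one of the slots is required to be loose.

Fix $m>(2R+\Delta+1)^4$. Choose a rearrangement with the fewest short defects and, subject to this, the fewest long defects. We claim that it has no defects.

Otherwise, let $u$ be a loose slot of a defect, taking a short defect if there is one. Let $G$ be the graph on variable slots that joins close slots and slots with equal values. Its degree is at most $2R+\Delta$. So some slot $w$ with the view of $u$ is at distance greater than 4 from $u$ in $G$. Exchange the values of $u$ and $w$, which are different. Defects avoiding both slots are unaffected.

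After the exchange, a short defect containing $u$ or $w$ would give a path of length at most 2 between them in $G$. So there is none. If there were short defects before, their number has decreased, which is a contradiction.

Hence there were none before. Suppose that a long defect now contains $u$. The case of $w$ is symmetric, and by the symmetry of the definition we may take $a_0=u$. Then $a_1\ne w$, and $a_1$ has the old value of $w$. Also $a_3\neq w$, since $a_3$ is close to $u$. If $a_2\ne w$, then $w,a_1,a_2,a_3,u$ is a path in $G$, which is impossible. If $a_2=w$, then $a_3$ has the old value of $u$, so $\{u,a_3\}$ was a short defect, which is also impossible. Thus the number of long defects has decreased. This contradiction proves the claim.

*Step 4: the result is a model.* Adjacent slots have different values, by (a) and the absence of short defects. Suppose that distinct entries $e,e'$ have the same name and values. By (a) they do not collide on $X$. So for some $j$, the slots $u=e_j$ and $u'=e'_j$ are distinct variable slots and one of them, say $u$, is loose.

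Suppose that $e$ has another variable slot $v=e_l$, and put $v'=e'_l$. Since $u$ and $v$ are close, their values differ. If $v=v'$, then $u$ and $u'$ are within distance $2r$ and form a short defect. If $v\ne v'$, then $u,u',v',v$ is a long defect. Neither is possible, so $e$ is private.

All variable slots of $e'$ therefore have the value of $u$. If $e'$ is private, this contradicts cleanliness. If $e'$ is shared, its variable slots are pairwise close with equal values, so none is loose. This contradicts (b). ∎

### 5.4. Bounding the certificate

Let $s=5^{|B|}$, which bounds the number of sorts. For an integer $N$, define

$$V=\bigl(|B|(sN+1)+1\bigr)^{2R+1},\qquad Q=(26V^3+1)^V,\qquad g(N)=sN+3V+Q.$$

Put $T_0=4$ and $T_{i+1}=g(T_i)$.

**Lemma 5.5** (models to certificates). *If $\mathcal S$ has a model, then it has a certificate with $|D|\le T_{s+1}$.*

*Proof.* Let $W$ be a model. Among the $s+1$ intervals $(T_i,T_{i+1}]$ with $i\le s$, some interval does not contain the number of values of any sort in $W$. Let $N$ be its left end. Call a sort *small* if it has at most $N$ values, and *large* otherwise. A large sort has more than $g(N)$ values, and so has census 4. Let $C$ be the set of values of small sorts. Then $|C|\le sN$, and $V$ bounds the numbers of views and of vertices.

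We partition the slots into *pieces*. For each value $d\notin C$, form one piece, its *core*, by taking four slots of $d$ with each view, or all of them if there are fewer. Every other slot is a piece by itself. Pieces have at most $4V$ slots. The *boundary* of a piece is the vector, indexed by vertices, of in-degree minus out-degree in its multiset of views.

The views of $W$ form a walk, so the sum of all boundaries has norm at most 1. Discard the pieces containing a view that occurs fewer than four times in $W$. There are at most $3V$ such pieces. The remaining boundaries and their sum have norm at most $13V^2$. By Lemma 2.1, discarding at most $Q$ further pieces leaves a family $Z$ whose views form a circulation.

Let $F$ be the support of this circulation. Let $D$ consist of $C$ and the values of the discarded pieces. Then $|D|\le g(N)\le T_{s+1}$, and $W$ itself witnesses (C1).

For (C2), the core of a value is clean and has the sort of that value, so it is a packet. Each large sort has a value outside $D$, and hence has a core in $Z$. Consider a variable slot of $Z$ that is in no core. Its value $d$ has this view more than four times. So the view owns no private entry, and its central letter has count 4 in the sort of $d$. Add the slot to any core in $Z$ of the same sort as $d$. This preserves cleanliness and the sort. Doing so for all such slots partitions the variable views of $Z$ into packets. ∎

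*Proof of Theorem 5.1.* For each system from Lemma 5.2, enumerate the triples $(C,D,F)$ with $D$ inside a fixed set of $T_{s+1}$ values, and test them by Lemma 5.3. Renaming values preserves certificates, so Lemmas 5.4 and 5.5 show that this decides satisfiability. The number $g(N)$ is elementary in $N+|\mathcal S|$, and $s$ is elementary in the input size. Hence $T_{s+1}$ and the running time are bounded by towers of elementary height. ∎

**Corollary 5.6.** *Satisfiability of FO²(∼,+1) with key constraints on finite data words is Tower-complete.*

## 6. XML consistency with unary foreign keys is elementary

We use the specifications of [FL02, AFL08]. A DTD has a finite set $T$ of element types, one of which is the root type. It gives each type $\tau$ a regular expression for its children and a set of attributes. Every $\tau$-element has one value for each of these attributes.

A *key* of $\tau$ is a nonempty set of attributes on which no two $\tau$-elements may agree entirely. A *unary foreign key* $\tau.a\subseteq\tau'.a'$ says that $\{a'\}$ is a key of $\tau'$ and that every value of $\tau.a$ is a value of $\tau'.a'$. A specification is *consistent* if some finite tree conforms to the DTD and satisfies all the constraints.

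**Theorem 6.1.** *Consistency of a DTD with arbitrary keys and unary foreign keys is in 2NExpTime.*

*Proof.* We follow the plan of Section 5. The difference is that the part we add can now be made symmetric in the constants. Lemma 2.1 is then applied in a dimension that does not depend on their number.

*Tables.* Let $T(\tau,a)$ consist of $\tau$ and all target types of foreign keys from $\tau.a$. The specification is consistent iff some tree conforming to the DTD has element counts $(n_\tau)$ with the following property. For each $\tau$ there is a table with $n_\tau$ rows that satisfies the keys of $\tau$, and whose column $a$ has at most $n_{\tau'}$ different values for every $\tau'\in T(\tau,a)$.

Necessity is clear. For sufficiency, rename the values of each column separately to an initial segment of the positive integers. A target column of $\tau'$ is a key, so it then contains all of $[1,n_{\tau'}]$.

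By [VSS05], the possible element counts are given by the nonnegative integer solutions of systems $Mz=b$ that can be guessed in polynomial time. The $n_\tau$ are among the coordinates of $z$.

*The algorithm.* Let $q\ge2$ be a number polynomial in the input size, chosen below. Guess a system $Mz=b$ and a number $N=2^{q^i}$ with $i\le|T|$. Guess a set of *small* types and their counts, each at most $N$. The other types are *large*.

A column $\tau.a$ is *narrow* if $T(\tau,a)$ contains a small type, and *wide* otherwise. The *range* of a narrow column is $[1,c]$, where $c$ is the least count of a small type in $T(\tau,a)$. A *pattern* of $\tau$ assigns to each narrow column a member of its range.

A wide column $\tau.a$ is *critical* if it is the only wide column of some key. A set of patterns is *$a$-independent* if any two distinct members differ on the narrow part of each such key. Guess a nonempty $a$-independent set $I_{\tau,a}$ for every critical column. Accept if the following conditions hold.

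- **(X1)** Every key of a large type has a wide column.
- **(X2)** Some solution $z$ has the guessed small counts and has large counts greater than $N$. Moreover, it admits tables that respect the ranges and the bounds on columns, and satisfy all keys with at most one wide column.
- **(X3)** Some nonnegative integer vector $p$ has $Mp=0$, has $p_\tau>0$ exactly for the large types, and satisfies $p_\tau\le|I_{\tau,a}|\,p_{\tau'}$ for all critical $\tau.a$ and $\tau'\in T(\tau,a)$.

To check (X2), guess the tables of the small types. For a large type, use one unknown for the number of rows with each pattern. For each critical column $a$, these rows must split into $a$-independent sets, one per value. By [ES06], applied with an extra coordinate that counts the sets, the number of different sets needed is polynomial in the number of patterns. Guess these sets. The other wide columns can be filled with a single value. What remains is an integer program of size $N^{\mathrm{poly}}$, and so is (X3). The algorithm therefore runs in nondeterministic doubly exponential time.

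*Completeness.* Take a solution $z$ with tables satisfying all constraints, with the columns renamed as above. By pigeonhole, we can choose $N$ so that no $n_\tau$ lies in $(N,N^q]$. Let the small types be those with $n_\tau\le N$. Then (X2) holds. So does (X1), if $q$ is at least the number of attributes.

Choose each $I_{\tau,a}$ of maximum size. Rows sharing a value in column $a$ have distinct patterns, which form an $a$-independent set. Hence $n_\tau\le|I_{\tau,a}|\,n_{\tau'}$ for all $\tau'\in T(\tau,a)$. Add to $Mz=b$ these inequalities, with slack variables, and the equations fixing the small counts.

The resulting system has polynomially many equations, and its entries are at most $N^{\mathrm{poly}}$ in absolute value. Apply Lemma 2.1 to its columns, each repeated as often as the solution prescribes. We obtain a homogeneous solution $p$ by removing at most $N^q$ units, for a polynomial $q$ that is independent of $N$. Since large counts exceed $N^q$, this $p$ satisfies (X3).

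*Soundness.* Take $z$ and its tables from (X2), and $p$ from (X3). For a large type $\tau$, let $G_\tau$ be the product of the symmetric groups on the ranges of its narrow columns. It acts transitively on patterns and preserves independence. So the translates $\pi I_{\tau,a}$, for $\pi\in G_\tau$, cover all patterns equally often.

Let $K$ be a multiple of all the numbers $|G_\tau|$ and $|G_\tau|\,|I_{\tau,a}|$. We build tables for the solution $z+Kp$. For each large $\tau$, add $Kp_\tau$ rows in which all patterns occur equally often.

- In a critical column $a$, split the new rows into translates of $I_{\tau,a}$ and give each translate a fresh value.
- In any other wide column, use $K$ fresh values, each $p_\tau$ times.

By (X3), a wide column $a$ gains at most $Kp_{\tau'}$ values for every $\tau'\in T(\tau,a)$. So the bounds on columns still hold, as do the keys with at most one wide column. Each value occurs in a wide column a number of times bounded independently of $K$, while the number of rows with each pattern grows with $K$.

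Join two rows of a table if they agree in some wide column. The degree of this graph is bounded independently of $K$. Suppose that a row $t$ agrees with another row in two wide columns, one of them being $a$. If $K$ is large enough, some row $t'$ with the pattern of $t$ is at distance greater than 2 from $t$. Exchange the values of $t$ and $t'$ in column $a$.

This preserves all the properties obtained so far. Afterwards, neither $t$ nor $t'$ agrees with another row both in $a$ and in a second wide column, since that would give a path of length at most 2 between them in the old graph. So the number of agreements of a pair of rows on a pair of wide columns has decreased. Repeat until there are none. Then the keys with two or more wide columns hold as well. ∎

## 7. Conclusion

Composite keys raise the complexity of FO²(∼,+1) on data words from elementary to Tower-complete. Our upper bound uses the fact that a zone has at most two neighbours. This fails on data trees, and we leave open the decidability of the logic with composite keys there.

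For XML specifications with arbitrary keys and unary foreign keys, one exponential separates Theorem 6.1 from the NExpTime lower bound of [Pre26].
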